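\documentclass{amsart}
\usepackage{amscd,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title[Embeddings into $\R^{2n-k-1}$]{Whitney invariants of embeddings into $\R^{2n-k-1}$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Skopenkov described the isotopy classes of embeddings of a closed $k$-connected $n$-manifold $N$ into $\R^{2n-k-1}$, $n\ge 2k+6$, by exact sequences made of Whitney invariants and an action of $H_{k+1}(N;\Z_2)$. We give a short proof of his theorem, the same for all $k\ge0$ and for the smooth and PL categories. All the Whitney invariants are read off from one homology class, carried by the double points in $N\times N$.

The parallelizability and spin assumptions of the original theorem turn out to be unnecessary. Its assumption on the Hurewicz homomorphism cannot be dropped.
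\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{Introduction.}

We write $E^m(X)$ for the set of isotopy classes of embeddings of a manifold $X$ into $\R^m$. Statements refer to both the smooth and the PL category unless one of them is named.

Let $N$ be a closed orientable $k$-connected $n$-manifold. For $n\ge2k+4$ the set $E^{2n-k}(N)$ is classically described by one homology class, the Whitney invariant [Sk08, \S2]. The next set is $E^{2n-k-1}(N)$. Becker and Glover reduced it, for $k\ge2$, to a set of maps into a Stiefel manifold [BG71]. Yasui enumerated it in the smooth category by the deleted product method, for $k=0$ in [Ya84] and for $k\ge1$ in [Ya86].

Skopenkov [Sk10] described this set by exact sequences whose maps are defined geometrically. His proof first treats the punctured manifold, using immersion theory and results of Vrabec and Rigdon. It then attaches the top cell, using an exact sequence of J.~H.~C.~Whitehead. For $n-k$ odd it also constructs twisting isotopies by parametric connected summation with knotted tori.

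We prove Skopenkov's theorem without any of these steps. The one deep result that we use is the Haefliger--Weber theorem, stated in \S2, which [Sk10] avoids. In contrast to [Ya84], we do not compute the cohomology of the deleted product. We observe instead that the Whitney invariants are a projection and a boundary of the double point chain. The relations between them then come from a single equation, (1) below. The twisting isotopies are replaced by the formula $\Delta_*x=x\times*+*\times x$.%
\footnote{Several ingredients are known. Obstruction theory on the deleted product is used in this range in [Ba75, Ya84, Ya86]. Double points modulo the diagonal appear as a bordism invariant in [Da72]. Tonkonog [To10], following [BG71], uses duality to pass to $N\times N$ modulo the diagonal and the axes. Among the statements that we reprove, the equality $W'=W_0'r$ is due to Vrabec [Vr89], and the bijectivity of $\omega_0$ for $k=0$ is the Deleted Product Lemma of [Sk10, \S3]. Lemma 2.2(b) and the relation $\beta w=sj$ are algebraic forms of parts of [Sk10, Lemma 2.2]. A formula like (2) below is conjectured for $k=0$ in [Sk10, \S3].}

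\bigskip\noindent\textbf{Main results.}

Fix a closed $n$-ball $B\subset N$. Let $N_0=N-\Int B$, and let $r:E^m(N)\to E^m(N_0)$ be the restriction. Put $\Z_{(l)}=\Z$ for even $l$ and $\Z_{(l)}=\Z_2$ for odd $l$. Omitted coefficients of ordinary homology are $\Z$, and $\beta:H_{l+1}(N;\Z_2)\to H_l(N)$ is the Bockstein homomorphism. For $l>0$ we identify $H_l(N)$, $H_l(N,B)$ and $H_l(N_0,\partial N_0)$. The maps $W,W',W_0'$ and the action $b$ are defined after the theorem.

\medskip\noindent\textbf{Main Theorem 1.1.}
\emph{(a) Let $k\ge1$ and $n\ge2k+6$. If a closed $k$-connected $n$-manifold $N$ embeds into $\R^{2n-k-1}$, then the following sequence is exact:}
\[
H_{k+1}(N;\Z_2)\xrightarrow{b}E^{2n-k-1}(N)
\begin{cases}
\xrightarrow{W\times W'}H_{k+2}(N)\times H_{k+1}(N;\Z_2)\to0,& n-k\text{ even},\\
\xrightarrow{W}H_{k+2}(N;\Z_2)\to0,& n-k\text{ odd}.
\end{cases}
\]

\emph{(b) Let $n\ge6$, or $n=5$ in the PL category. Let $N$ be a closed connected orientable $n$-manifold. For odd $n$ suppose that the Hurewicz map $\pi_2(N)\to H_2(N)$ is onto. Then the following sequence, in which $a(x,f)=W_0'(f)-\beta x$, is exact:}
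\[
H_1(N;\Z_2)\xrightarrow{b}E^{2n-1}(N)\xrightarrow{W\times r}
\begin{cases}
H_2(N)\times E^{2n-1}(N_0)\to0,& n\text{ even},\\
H_2(N;\Z_2)\times E^{2n-1}(N_0)\xrightarrow{a}H_1(N),& n\text{ odd}.
\end{cases}
\]

Exactness means that the orbits of $b$ are the non-empty fibres of the next map, and that this map is onto or, in the last case, has image $a^{-1}(0)$.

This is [Sk10, Main Theorem 1.1] with two assumptions removed. There $N$ has to be $(k+2)$-parallelizable in (a) for $n-k$ odd, and spin in (b) for $n$ odd.

From now on $N$ is as in (a), or as in (b) with $k=0$, and $m=2n-k-1$. Orient $N$ and $\R^m$ and fix an embedding $f_0:N\to\R^m$.%
\footnote{In case (b) such an embedding always exists [Sk08, \S2].}
The next two definitions are those of [Sk10, \S1].

\medskip\noindent\textbf{Definition 1.2 of the Whitney invariants.}
Let $f$ be an embedding of $N$ or of $N_0$ into $\R^m$. Join $f_0$, or its restriction to $N_0$, to $f$ by a general position homotopy $H$, regarded as a level-preserving map into $\R^m\times I$.

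The closure of the self-intersection set of $H$ is a $(k+2)$-chain $\Sigma(H)$ in $N\times I$. Each of its simplices is oriented as the intersection of its own sheet with the other sheet, in this order. Its simplices come in pairs with the same image.

The singular set $S(H)$ is the $(k+1)$-chain along which the two simplices of a pair are folded onto each other.%
\footnote{In the smooth category this is the set where $dH$ degenerates. In the PL category a face is counted once for each pair folded along it.}
For $n-k$ odd both simplices induce the same orientation on their common face, and this orients $S(H)$. For $n-k$ even $S(H)$ is taken modulo 2. Put
\begin{align*}
W(f)&=[\Sigma(H)]\in H_{k+2}(N;\Z_{(n-k)})&&\text{for } f\in E^m(N),\\
W_0'(f)&=[S(H)]\in H_{k+1}(N;\Z_{(n-k-1)})&&\text{for } f\in E^m(N_0).
\end{align*}
For $n-k$ even and $f\in E^m(N)$ put $W'(f)=[\Sigma(H')]\in H_{k+1}(N;\Z_2)$, where $H'$ is a general position homotopy from $f_0$ to $f$ in $\R^{m+1}$.

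\medskip\noindent\textbf{Definition 1.3 of the action $b$.}
For an embedding $f:N\to\R^m$ let $C=\R^m-f(\Int N_0)$. General position and Alexander duality show that $C$ is $(n-2)$-connected. Hence the Hurewicz, Alexander and Poincar\'e isomorphisms give
\[
\pi_{n-1}(C)\cong H_{n-1}(C)\cong H^{m-n}(N_0)\cong H_{k+1}(N).
\]
Given $x\in H_{k+1}(N;\Z_2)$, take a map $\sigma:S^{n-1}\to C$ corresponding to an integral lift of $x$. Let $\eta$ be the non-zero element of $\pi_n(S^{n-1})$. Then $b(x)f$ is an embedding that equals $f$ on $N_0$ and whose restriction to $B$ is homotopic in $C$, relative to $\partial B$, to the connected sum of $f|_B$ and $\sigma\eta$.%
\footnote{Such an embedding exists by the Irwin--Haefliger theorem, see [RS99, Theorem 3.2]: for $2m\ge3n+3$, a proper map of an $n$-ball to a $(2n-m+1)$-connected $m$-manifold that embeds the boundary is homotopic relative to the boundary to an embedding. This is needed only to state the definition.}
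We prove in Lemma 2.3 that this gives a well-defined action on $E^m(N)$.

\section{Proof of Main Theorem 1.1}

\noindent\textbf{Main tools.}

Put $q=m-n=n-k-1$ and $\e=(-1)^q$. Thus $\e=-1$ exactly when $n-k$ is even, and
\[
\Z_{(n-k)}=\Z/(1+\e),\qquad \Z_{(n-k-1)}=\Z/(1-\e).
\]
Let $P=N\times N$, with projections $p_1,p_2$, diagonal $\Delta$ and involution $\tau(x,y)=(y,x)$. Put
\[
V=(N\times B)\cup(B\times N),\qquad D=\Delta\cup(B\times B),\qquad D_0=\Delta\cup V.
\]
For an invariant pair $(Q,A)$ of subpolyhedra of $P$ and a module $M$ over the group ring $\Z[\tau]$, let $H^\tau_*(Q,A;M)$ be the homology of $C_*(Q,A)\otimes_{\Z[\tau]}M$.%
\footnote{Use the standard triangulation of $N\times N$ given by an ordering of the vertices of $N$. In it $\Delta$ and $V$ are subcomplexes, $p_1$ and $p_2$ are simplicial, and $\tau$ permutes freely the simplices not in $\Delta$. As usual, classes may also be represented by singular chains.}
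If $M$ is omitted, it is $\Z$ with $\tau$ acting as $\e$; that is, chains are taken modulo the relation $\tau c=\e c$. Triples have the usual exact sequences.

The proof is organized by the diagram
\[
\begin{CD}
@. E^m(N) @>r>> E^m(N_0) @.\\
@. @VV\omega V @VV\omega_0V @.\\
H_{k+2}(N) @>i>> G @>j>> G_0 @>\delta>> H_{k+1}(N)\\
@. @VVwV @VVsV @.\\
@. H_{k+2}(N;\Z_{(n-k)}) @. H_{k+1}(N;\Z_{(n-k-1)}) @.
\end{CD}
\]
Its terms are as follows.

\begin{itemize}
\item $G=H^\tau_{k+2}(P,D)$ and $G_0=H^\tau_{k+2}(P,D_0)$. The middle row is part of the exact sequence of the triple $(P,D_0,D)$. Indeed, $\tau$ exchanges the two halves of $V$, so
\[
H^\tau_l(D_0,D;M)=H_l(N\times B,B\times B;M)=H_l(N,B;M).
\]
Thus $i(x)=x\times*$, where $*\in B$.

\item $s$ is the boundary map of the triple $(P,D_0,V)$. Since $\tau$ fixes $\Delta$, we have $H^\tau_l(D_0,V)=H_l(N,B;\Z/(1-\e))$.

\item $w$ is induced by the chain map $p=p_1+\e p_2:C_*(P,B\times B)\to C_*(N,B)$. This map respects the relation $\tau c=\e c$ and multiplies the chains of $\Delta$ by $1+\e$.

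\item $\omega$ and $\omega_0$ are the \emph{double point classes}. For $H$ as in Definition 1.2, let $Z=Z(H)\subset P\times I$ be the closure of
\[
\{(x,y,t)\ :\ x\ne y,\ H_t(x)=H_t(y)\}.
\]
Oriented as the zero set of $H_t(x)-H_t(y)$, it is a $(k+2)$-chain. The involution multiplies the orientation of $P$ by $(-1)^n$ and the coorientation of $Z$ by $(-1)^m$, so $\tau Z=\e Z$. Choosing one simplex from each $\tau$-orbit, write $Z=c+\e\tau c$. The projection of $c$ to $P$ represents $\omega(f)\in G$ if $f$ embeds $N$, and $\omega_0(f)\in G_0$ if $f$ embeds $N_0$.
\end{itemize}

We state three lemmas, deduce the theorem, and then prove the lemmas.

\medskip\noindent\textbf{Double Point Lemma 2.1.}
\emph{We have $\omega_0r=j\omega$, $W=w\omega$ and $W_0'=s\omega_0$. For $n-k$ even, $W'=W_0'r$.}

\medskip\noindent\textbf{Homology Lemma 2.2.}
\emph{(a) For every $M$ we have $H^\tau_l(P,D_0;M)=0$ for $l\le k+1$ and $H^\tau_l(P,D;M)=0$ for $l\le k$. The map $i:H_{k+1}(N;\Z_2)\to H^\tau_{k+1}(P,D;\Z_2)$ is onto.}

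\emph{(b) If $k\ge1$, then $s$ is an isomorphism.}

\emph{(c) The map $w\times j$ is injective. It is onto for $n-k$ even, and its image is $\{(x,u):\beta x=su\}$ for $n-k$ odd.}

\medskip\noindent\textbf{Reduction Lemma 2.3.}
\emph{The map $\omega_0$ is a well-defined bijection and $\omega$ is a well-defined surjection. Definition 1.3 gives an action $b$, and its orbits are the fibres of $\omega$.}

\bigskip\noindent\textbf{Proof of Main Theorem 1.1.}

Identify $E^m(N_0)$ with $G_0$ by $\omega_0$. By Lemma 2.1 we then have $W\times r=(w\times j)\omega$ and $W_0'=s$. So by Lemmas 2.2(c) and 2.3, the non-empty fibres of $W\times r$ are the orbits of $b$. By the same lemmas, $W\times r$ is onto for $n-k$ even and has image $\{(x,f):\beta x=W_0'(f)\}$ for $n-k$ odd. For $k=0$ this is (b).

For $k\ge1$ the map $W_0'$ is bijective by Lemma 2.2(b). If $n-k$ is even, we may therefore replace $r$ by $W_0'r=W'$. If $n-k$ is odd, the image of $W\times r$ is the graph of $(W_0')^{-1}\beta$, so $W$ is onto and has the same fibres as $W\times r$. This is (a). \qed

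\bigskip\noindent\textbf{Proofs of the lemmas.}

\medskip\noindent\emph{Proof of the Double Point Lemma 2.1.}
Restricting $H$ to $N_0$ gives $\omega_0r=j\omega$.

There are no triple points, because $n\ge2k+4$. So $(x,y,t)\mapsto(x,t)$ takes the simplices of $Z$ bijectively to those of $\Sigma(H)$. The two orientation rules differ by a sign depending only on $n$ and $k$; we include this sign in the orientation of $Z$. Then
\[
pc=p_1(c+\e\tau c)=p_1Z=\Sigma(H),
\]
so $W=w\omega$. The chain $c$ contains exactly one simplex from each pair. Hence the part of $\partial c$ lying on the diagonal is $S(H)$, so $W_0'=s\omega_0$.

Finally, write a general position homotopy in $\R^m\times\R$ as $H'=(H,h)$. Choose $c$ to be the closure of the part of $Z(H)$ where $h_t(x)>h_t(y)$. Modulo 2, its boundary consists of $S(H)$ on the diagonal and of $Z(H')$. Applying $p_1$, we see that $S(H)$ and $\Sigma(H')$ are homologous modulo 2. Thus $W'=W_0'r$ for $n-k$ even. \qed

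\medskip
The next two proofs use the following fact. Let $F$ be a non-negative complex of free $\Z[\tau]$-modules with $H_l(F)=0$ for $l<d$. Then
\[
H_l(F\otimes_{\Z[\tau]}M)=0\ \text{ for } l<d,\qquad
H_d(F\otimes_{\Z[\tau]}M)=H_d(F)\otimes_{\Z[\tau]}M.
\tag{$*$}
\]
Indeed, $F$ is split exact below degree $d$, and the tensor product is right exact. The complex $C_*(Q,A)$ is free whenever $\Delta\subset A$.

\medskip\noindent\emph{Proof of the Homology Lemma 2.2.}
(a) The group $H_l(D_0,V)=H_l(N,B)$ vanishes for $l\le k$. Since $(P,V)=(N,B)\times(N,B)$, the K\"unneth formula gives $H_l(P,V)=0$ for $l\le2k+1$. By the sequence of the triple $(P,D_0,V)$, we get $H_l(P,D_0)=0$ for $l\le k+1$. Now $(*)$ gives the first assertion. The other two follow from the exact sequence
\[
H_l(N,B;M)\xrightarrow{i}H^\tau_l(P,D;M)\to H_l^\tau(P,D_0;M).
\]

(b) For $k\ge1$ we have $k+2\le2k+1$. So the boundary map $H_{k+2}(P,D_0)\to H_{k+1}(D_0,V)=H_{k+1}(N)$ is an isomorphism. It is equivariant, with $\tau$ acting trivially on the target. By $(*)$, $s$ is therefore an isomorphism onto
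\[
H_{k+1}(N)\otimes\Z/(1-\e)=H_{k+1}(N;\Z_{(n-k-1)}).
\]

(c) Clearly $wi=\rho$, the reduction of coefficients from $\Z$ to $\Z_{(n-k)}$.

Let a chain $c$ represent $u\in G_0$. Modulo $B\times B$ and the relation $\tau=\e$, we can write $\partial c=\Delta_*y+z$, where $y$ is a chain of $N$ and $z$ is a chain of $N\times B$. By definition $su=[y]$ and $\delta u=[p_1z]$. Since $p_2z$ lies in $B$, applying $p$ gives
\[
\partial(pc)=(1+\e)y+p_1z\qquad\text{in } C_*(N,B).
\tag{1}
\]

\emph{The case $\e=-1$.} Equation (1) says that $\delta=0$, so $j$ is onto. Since $wi=\id$, the map $w\times j$ is an isomorphism.

\emph{The case $\e=1$.} Equation (1) says that $\delta=-2s$. If $c$ represents an element of $G$, then $z=0$, and (1) says that $\beta w=sj$.

Conversely, let $\beta x=su$. Then $\delta u=-2\beta x=0$, so $u=jg$ for some $g\in G$. We have $\beta(x-wg)=0$, so $x-wg=\rho v$ for some $v\in H_{k+2}(N)$. Then $w\times j$ sends $g+iv$ to $(x,u)$. So the image is as stated.

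The kernel of $w\times j$ is $i(\ker\rho)=2\,i(H_{k+2}(N))$. For every $x\in H_{k+2}(N)$ we have
\[
\Delta_*x=x\times*+*\times x\in H_{k+2}(P).
\]
For $k\ge1$ this follows from the K\"unneth formula. For $k=0$ it holds because $x$ is spherical and the formula is true for $S^2$. In $G$ the left side becomes $0$ and the right side becomes $2i(x)$. So the kernel is zero. \qed

\medskip
For the last lemma we need two classical results. The \emph{Gauss map} of an embedding $f:X\to\R^m$ is
\[
\tilde f(x,y)=\frac{f(x)-f(y)}{|f(x)-f(y)|}.
\]
It is defined on the deleted product $\tilde X=\{(x,y)\in X\times X:x\ne y\}$, and it takes $\tau$ to the antipodal involution of $S^{m-1}$.

\medskip\noindent\textbf{The Haefliger--Weber Theorem} [Ha63, We67], see [Sk08, \S5].
\emph{Let $X$ be a compact connected $n$-manifold, $n\ge5$, with or without boundary. If $2m\ge3n+4$, then $f\mapsto\tilde f$ is a bijection from $E^m(X)$ to the set of equivariant homotopy classes of equivariant maps $\tilde X\to S^{m-1}$. In the PL category this also holds for $2m=3n+3$.}%
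\footnote{For manifolds with boundary see [Ha63, 6.4] and [Sk02, Theorems 1.1$\alpha\partial$ and 1.3$\alpha\partial$]. For closed PL manifolds and $2m=3n+3$ see [Sk97]. We need the equality case only for $n=5$ in Main Theorem 1.1(b), since $2m\ge3n+4$ is equivalent to $n\ge2k+6$.}

\medskip\noindent\textbf{Obstruction theory} [St51, Part III].
\emph{Consider an $S^{m-1}$-bundle, $m\ge4$, with a given section over a complex $X$. Suppose that the twisted groups $H^l(X;\pi_t(S^{m-1}))$ vanish for all $l>m$ and all $t$. Then the primary difference with the given section maps the set of homotopy classes of sections onto $H^{m-1}(X;\pi_{m-1}(S^{m-1}))$. Its fibres are the orbits of an action of $H^m(X;\pi_m(S^{m-1}))=H^m(X;\Z_2)$. A class $z$ takes a section to any section that agrees with it on the $(m-1)$-skeleton and differs from it on the $m$-cells by a cocycle representing $z$.}

\medskip\noindent\emph{Proof of the Reduction Lemma 2.3.}
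For $A=\Delta$, $D$ or $D_0$, let $X_A$ be the $2n$-manifold $(P-A)/\tau$. Equivariant maps $P-A\to S^{m-1}$ are the sections of an $S^{m-1}$-bundle over $X_A$. Let $\Gamma_A$ be the set of their homotopy classes. Poincar\'e--Lefschetz duality gives
\[
H^l(X_A;M)\cong H^\tau_{2n-l}(P,A;M'),
\]
where $M'$ is $M$ with the action of $\tau$ multiplied by $(-1)^n$.

\smallskip\emph{Step 1: passing to sections.}
The Haefliger--Weber Theorem identifies $E^m(N)$ with $\Gamma_\Delta$. It also identifies $E^m(N_0)$ with $\Gamma_{D_0}$, because $P-D_0$ is the deleted product of $U=\Int N_0$, which is equivariantly homotopy equivalent to that of $N_0$.

Since $H_*(D,\Delta)=0$, the fact $(*)$ and duality show that the inclusion $X_D\subset X_\Delta$ induces isomorphisms in cohomology for all $M$. So restriction of sections is bijective on homotopy classes, and $E^m(N)=\Gamma_D$.

\smallskip\emph{Step 2: classifying the sections.}
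The antipodal map has degree $(-1)^m$, and $(-1)^{m+n}=\e$. So duality identifies the groups $H^{m-1}(X_A;\pi_{m-1}(S^{m-1}))$ for $A=D$ and $A=D_0$ with $G$ and $G_0$.

The family $H_t(x)-H_t(y)$ is a general position homotopy between nowhere zero sections of the associated vector bundle. Its zero set is dual to their primary difference. Hence $\omega(f)$, or $\omega_0(f)$, is up to a fixed sign the primary difference of $\tilde f_0$ and $\tilde f$. In particular, both maps are well defined.

By duality and Lemma 2.2(a), $H^l(X_{D_0};M)=0$ for $l\ge m$ and $H^l(X_D;M)=0$ for $l>m$. Obstruction theory now shows that $\omega_0$ is bijective and $\omega$ is onto. It also shows that the fibres of $\omega$ are the orbits of
\[
H^m(X_D;\Z_2)=H^\tau_{k+1}(P,D;\Z_2)=i(H_{k+1}(N;\Z_2)).
\]
It remains to prove that, for any choices made in Definition 1.3,
\[
b(x)f=i(x)\cdot f\quad\text{in }\Gamma_D.
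\tag{2}
\]

\smallskip\emph{Step 3: proof of} (2).
Consider maps $N\to\R^m$ that equal $f$ on $N_0$ and send $B$ to $C$. Each of them has a Gauss map on $P-D$, and a homotopy through such maps gives a homotopy of Gauss maps. We may therefore replace $f$ and $b(x)f$ by two such maps that agree outside a ball $B'\subset\Int B$ and are equal on $B'$ to the constant $\sigma(*)$ and to $\sigma\eta$, respectively. Here $\eta$ is regarded as a map $(B',\partial B')\to(S^{n-1},*)$.

The two resulting sections differ only over $U\times B'$, which is a closed tubular neighbourhood of $U\times\mathrm{point}$ in $X_D$. There they are $\lambda_0\circ(\id\times\eta)$ and $\lambda\circ(\id\times\eta)$, where $\lambda,\lambda_0:U\times S^{n-1}\to S^{m-1}$ are given by
\[
\lambda(u,v)=\frac{f(u)-\sigma(v)}{|f(u)-\sigma(v)|},\qquad \lambda_0(u,v)=\lambda(u,*).
\]

Let $U^{(q-1)}$ be the $(q-1)$-skeleton of a triangulation of $U$. The product $U^{(q-1)}\times S^{n-1}$ has dimension $m-2$. So we can deform $\lambda$, relative to $U\times*$, until it equals $\lambda_0$ on this product. Over a $q$-simplex $e$ of $U$, the difference of $\lambda$ and $\lambda_0$ is then an element
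\[
\kappa(e)\in\pi_{n-1}(\Omega^qS^{m-1})=\Z.
\]
The value of the cocycle $\kappa$ on a mod 2 cycle $\zeta$ is the mod 2 degree of $\lambda$ on $\zeta\times S^{n-1}$, that is, the linking number of $f(\zeta)$ and $\sigma$. By the choice of $\sigma$, the class $[\kappa]\in H^q(U;\Z_2)$ is thus Poincar\'e dual to $x$.

Now compose with $\id\times\eta$. The two sections agree over $(U\times\partial B')\cup(U^{(q-1)}\times B')$, which contains the $(m-1)$-skeleton of $U\times B'$. Over the $m$-cell $e\times B'$ they differ by
\[
\kappa(e)\circ\eta\in\pi_n(\Omega^qS^{m-1})=\pi_m(S^{m-1})=\Z_2.
\]
This element is $\kappa(e)\bmod2$, because the $q$-fold suspension of $\eta$ is non-zero. So the difference class is the image of $[\kappa]$ under
\[
H^q(U;\Z_2)\cong H^m(U\times B',U\times\partial B';\Z_2)\to H^m(X_D;\Z_2).
\]
This is the Gysin map of the submanifold $U\times\mathrm{point}$, so it is dual to $i$. Hence the difference class is $i(x)$, which proves (2). \qed

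\section{Remarks}

(a) \emph{The Hurewicz assumption in Main Theorem 1.1(b) cannot be dropped, even for spin manifolds.} This assumption was used only for the injectivity in Lemma 2.2(c). Let $n\ge7$ be odd, $N=T^2\times S^{n-2}$ and $x=[T^2]$. Take $u,v\in H^1(N;\Q)$ with $\langle uv,x\rangle=1$. The classes $u\times1-1\times u$ and $v\times1-1\times v$ lift uniquely to $H^1(P,D;\Q)$, and $\tau$ changes the sign of each lift. Their product is $\tau$-invariant, so it defines a homomorphism $G\to\Q$. This homomorphism sends $i(x)$ to $1$.

The elements $2l\,i(x)$, $l\in\Z$, are therefore distinct, and they all lie in the kernel of $w\times j$. Since $\omega$ is onto, $W\times r$ has an infinite fibre, whereas the orbits of $b$ are finite.

In [Sk10] the assumption enters only through the Twisting Lemma. So the example also disproves the conjecture in [Sk10, \S3, Remark (b)] that this lemma holds for the product of an orientable surface and $S^{n-2}$.

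\smallskip
(b) \emph{Homological connectivity suffices.} The proof of Main Theorem 1.1(a) uses only that $N$ is connected and $H_l(N)=0$ for $1\le l\le k$.

\smallskip
(c) \emph{Stabilizers.} Like the original theorem, Main Theorem 1.1 does not describe the stabilizers of $b$. We do not reprove the vanishing of $b$ for $n-k\equiv1\pmod 4$, which is established for $k\ge1$ under the parallelizability assumption in [Sk10, Corollary 1.2(a)].

\end{document}
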